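\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand\blank{{\hspace{.3mm}\rule{2mm}{0.15mm}\hspace{.3mm}}}
\newcommand\Ov{\mathsf O}
\newcommand\Un{\mathsf U}
\newcommand\So{\mathsf S}
\newcommand\Gr{\mathfrak G}
\newcommand\Sc{\mathfrak S}
\newcommand\K{\mathcal K}
\newcommand\ZZ{\mathbb Z}
\newcommand\da{{\searrow}}
\newcommand\ua{{\nearrow}}
\newcommand\odd{\mathit{odd}}
\newcommand\even{\mathit{even}}
\newcommand\defn[1]{\textbf{#1}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sort}{sort}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title[Schubert puzzles without integrability]{Schubert puzzles without integrability:\\ separated and almost separated descents}
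\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson and Zinn-Justin found puzzle rules for the product of two Grothendieck polynomials whose descents are \emph{separated} (an equivariant rule) or \emph{almost separated} (a nonequivariant one). They obtained them as $q\to0$ limits of identities for quantized loop algebras of types $A$ and $D$. We prove both rules in full using only Demazure operators. Edge labels become operators, and puzzle pieces become the terms of their commutation relations. These relations come from a telescoping sum in the first case and from Lagrange interpolation in the second.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The two theorems below are Theorems 1 and 2 of \cite{KZ3}; what is new here is their proof. For the classical material of \S\ref{ssec:groth} see \cite{Lascoux,Macdonald,FK,BR}.

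\subsection{Schubert and Grothendieck polynomials}\label{ssec:groth}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let
\[
\Ov_iF:=\frac{x_{i+1}F-x_i\,s_iF}{x_{i+1}-x_i}
\]
be the \defn{Demazure operator}. The \defn{double Grothendieck polynomials} $\Gr^w$, $w\in\mathcal S_\infty$, are determined by
\[
\Gr^{n\ldots21}=\prod_{i+j\le n}(1-x_i/y_j),\qquad\qquad
\Gr^w=\Ov_i\Gr^{ws_i}\quad\text{if }w(i)<w(i+1).
\]
The single ones are their values at $y=1$. We take three standard facts for granted.
\begin{enumerate}[(G1)]
\item The $\Gr^w$ are a basis of $\ZZ[y^\pm][x]$ over $\ZZ[y^\pm]$, and $\Gr^w|_{x=y}$ is $1$ for the identity and $0$ otherwise.
\item If $w(1)>\cdots>w(h)$ and $w(h+1)<w(h+2)<\cdots$, then $w$ is dominant and $\Gr^w=\prod_{i\le h}\prod_{j<w(i)}(1-x_i/y_j)$.
\item After the substitution $x\mapsto1-x$, $y\mapsto1-y$, the lowest term of $\Gr^w$ is the double Schubert polynomial $\Sc^w$, of degree $\ell(w)$.
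\end{enumerate}
For each of these four families (single or double, Schubert or Grothendieck), $c^{\pi\rho}_\sigma$ denotes the coefficient of the $\sigma$th polynomial in the product of the $\pi$th and the $\rho$th.

\subsection{Strings and puzzles}
Given a string $\lambda$ of length $n$ in an ordered alphabet, list its positions in increasing order of their letters, breaking ties from left to right. The list is a permutation $f(\lambda)\in\mathcal S_n$; for instance $f(0201)=1342$. Its length is the number of inversions of $\lambda$. Write $\sort(\lambda)$ for the weakly increasing rearrangement of $\lambda$.

A \defn{puzzle} is an up-pointing triangle of size $n$ tiled by edge-labeled pieces. We read its NW, NE and bottom sides from left to right and call them $\lambda,\mu,\nu$. We write a unit triangle of either orientation as
\[
(\text{label of its $/$ edge},\ \text{label of its horizontal edge},\ \text{label of its $\backslash$ edge}).
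\]
A puzzle consists of $n$ bottom triangles and $\binom n2$ vertical rhombi. A rhombus has \defn{position} $(p,q)$, with $p<q$, if the lines drawn SW and SE from it reach the $p$th and $q$th bottom edges. The numbers $0,\ldots,d$ are called \defn{colors}, and $\blank$ is the \defn{blank}.

\subsection{Separated-descent puzzles}
Fix $k$. The pieces are the following.
\begin{itemize}
\item The triangles $(\blank,i,i)$, $(i,i,\blank)$, and $(j,ij,i)$ with $i<j$, in both orientations.
\item The \defn{$K$-triangles} $(i,ij,j)$ with $i<j$. They point up if $i\le k<j$, and down otherwise.
\item The \defn{equivariant rhombus}, whose four sides are blank.
\end{itemize}
The \defn{fugacity} of a puzzle is a product over its rhombi. With $z=y_q/y_p$ in position $(p,q)$, the factors other than $1$ are:\footnote{The roles of $p$ and $q$ are those used in the examples of \cite{KZ3}.}
\begin{center}
\begin{tabular}{ll}
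equivariant rhombus & $1-z$\\
up-pointing $K$-triangle & $-z$\\
down-pointing $K$-triangle & $-1$\\
a color $\le k$ on the NW and SW sides, the other two blank & $z$\\
a color $>k$ on the NE and SE sides, the other two blank & $z$
\end{tabular}
\end{center}

\begin{thm}[{\cite[Thm.~1]{KZ3}}]\label{thm:sep}
Let $\lambda$ and $\mu$ be strings of length $n$ in the alphabets $\blank<k+1<\cdots<d$ and $0<\cdots<k<\blank$, with $n$ blanks between them. Put $\pi=f(\lambda)$ and $\rho=f(\mu)$. In a puzzle with these two sides, $\nu$ is a rearrangement of the colors of $\lambda$ and $\mu$.

For $\sigma\in\mathcal S_n$, the double Grothendieck constant $c^{\pi\rho}_\sigma$ is the sum of the fugacities of the puzzles with $f(\nu)=\sigma$. Each of them satisfies
\begin{equation}\label{eq:count}
\#\{K\text{-triangles}\}-\#\{\text{equivariant rhombi}\}=\ell(\sigma)-\ell(\pi)-\ell(\rho).
\end{equation}
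For double Schubert polynomials, forbid $K$-triangles and use only the factor $y_q-y_p$ for each equivariant rhombus. For single Grothendieck polynomials, forbid equivariant rhombi, count the puzzles, and multiply by $(-1)^{\ell(\sigma)-\ell(\pi)-\ell(\rho)}$. For single Schubert polynomials, forbid both and count.
\end{thm}

\begin{ex}
For $k=0$, $\lambda=1\blank$ and $\mu=\blank0$ there is one puzzle. Its rhombus is equivariant and $\nu=10$, so $c^{21,21}_{21}=1-y_2/y_1$.
\end{ex}

\subsection{Almost-separated-descent puzzles}\label{ssec:almost}
Now call a color \defn{small} if it is $<k$, and \defn{large} otherwise. Diagonal edges carry sets of colors, the blank being the empty set. Horizontal edges carry $\da i$, $\ua j$, $\even$ or $\odd$. We write $iX$ or $Xi$ for a disjoint union $X\sqcup\{i\}$. The pieces and their \defn{inversion charges} are:
\begin{center}\small
\begin{tabular}{c|c|c|c}
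piece & $\inv$ & may point up if & may point down if\\ \hline
$(iX,\da i,X)$ & $\#\{x\in X:x<i\}$ & all $x<i$ in $X$ are small & all $x<i$ in $X$ are large\\
$(X,\ua j,Xj)$ & $\#\{x\in X:x>j\}$ & $X<j$, or $j$ is large & $X<j$, or $j$ is small\\
$(X,\text{parity of }\#X,X)$ & $\lfloor\#X/2\rfloor$ & always & $\#X\le1$
\end{tabular}
\end{center}
Let $\triangle(X,a,Y)$ be $(-1)^{\inv}$ if $(X,a,Y)$ is an up-pointing piece, and $0$ otherwise. Define $\nabla(X,a,Y)$ likewise for down-pointing pieces. The bottom alphabet is
\begin{equation}\label{eq:bottom}
\da0<\cdots<\da(k-1)<\odd<\ua(k+1)<\cdots<\ua d.
\end{equation}

\begin{thm}[{\cite[Thm.~2]{KZ3}}]\label{thm:almost}
Let $\lambda$ and $\mu$ be strings of length $n$ in the alphabets $0<\cdots<k<\blank$ and $\blank<k<\cdots<d$. Suppose that each contains $k$ exactly $m$ times, and that they have $n-m$ blanks between them. Put $\rho=f(\lambda)$ and $\pi=f(\mu)$. In a puzzle with these two sides, $\nu$ consists of one $\da i$ for each $i<k$ in $\lambda$, one $\ua j$ for each $j>k$ in $\mu$, and $m$ letters $\odd$.

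For $\sigma\in\mathcal S_n$, the single Grothendieck constant $c^{\pi\rho}_\sigma$ is $(-1)^{\ell(\sigma)-\ell(\pi)-\ell(\rho)}$ times the number of puzzles with $f(\nu)=\sigma$. In each of them the inversion charges add up to $\ell(\sigma)-\ell(\pi)-\ell(\rho)$. The single Schubert constant is the number of those whose pieces all have charge $0$.
\end{thm}

\subsection{Plan of the paper}
In \S\ref{sec:setup} we set up a diagram calculus for Demazure operators. Theorem~\ref{thm:sep} is proved in \S\ref{sec:sep} and Theorem~\ref{thm:almost} in \S\ref{sec:almost}; these two sections are independent. In both, the structure constant is computed by a word in some explicit operators, and reordering the word lays down the pieces one at a time. In \S\ref{sec:compare} we compare this with the earlier proofs.

\subsection{Relations to prior work}
Fan, Guo and Xiong \cite{FGX} gave a second proof of Theorem~\ref{thm:sep}, through two recurrences for structure constants and two Yang--Baxter equations. From them we take the idea of working on an $n\times n$ array. In cohomology, separated descents also have a tableau rule due to Huang \cite{Huang} and a rule due to Samuel \cite{Samuel}. Samuel reduces one factor to a dominant polynomial and then multiplies by one $y$-variable at a time; our operators $T_c$ follow the same plan. Computing structure constants by applying divided differences to a product goes back to \cite{Macdonald,Kirillov}.

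We know of no proof of Theorem~\ref{thm:almost} other than that of \cite{KZ3}. The theorem contains the two-step puzzle rule of \cite{BKPT} and a form of its $K$-theoretic extension \cite{KZ1}.

The diagrams of \S\ref{ssec:layer} are a $0$-Hecke version of Mikado braids \cite{DG}, and the mixed braid relations behind them are known; see for example \cite{Alex}. The product $*$ of \S\ref{ssec:signed} is modeled on the shuffle products of \cite{FO}. Its two signs were suggested by the two spin nodes of the type $D$ diagram in \cite{KZ3}, which is also the source of the inversion charges.

\section{Setup of proofs}\label{sec:setup}

\subsection{Layered diagrams}\label{ssec:layer}
Think of $x_i$ as occupying the $i$th \defn{slot}. Put $\Un_i:=\Ov_i-1$, so that
\[
\Un_iF=\frac{x_i(F-s_iF)}{x_{i+1}-x_i}.
\]
We call $\Ov_i$ and $\Un_i$ \defn{crossings}. They commute with multiplication by $s_i$-invariant functions, each family satisfies the braid relations, and
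\begin{equation}\label{eq:OU}
\Ov_i\Un_i=\Un_i\Ov_i=0,\qquad\qquad \Ov_ix_i=x_{i+1}\Un_i.
\end{equation}
A function is symmetric in slots $i,i+1$ exactly when $\Un_i$ kills it. We call it \defn{null} there if $\Ov_i$ kills it, in which case $\Un_i$ acts on it by $-1$. The functions null in slots $1,\ldots,m$ are the symmetric ones multiplied by $\delta_m:=x_1^{m-1}x_2^{m-2}\cdots x_{m-1}$.

Draw a product of crossings as a wiring diagram, in the order in which they are applied. Give the strands distinct heights. The diagram is \defn{layered} if each crossing is $\Ov$ when the strand moving left passes over the other, and $\Un$ when it passes under.

\begin{lem}\label{lem:layer}
Fix the heights. A layered diagram in which two strands cross twice gives the operator $0$. Otherwise its operator depends only on its permutation.
\end{lem}

\begin{proof}
Any two reduced words for a permutation are related by braid moves, and any other word can be brought by braid moves to one with a repeated adjacent letter. A repeated letter gives $\Ov_i\Un_i$ or $\Un_i\Ov_i$, which is $0$. In a triple crossing, the crossing of the two outer strands is of the same kind as one of the other two, by transitivity of height. So we need
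\[
\tau_i\tau_{i+1}\tau'_i=\tau'_{i+1}\tau_i\tau_{i+1}
\]
for $\tau,\tau'\in\{\Ov,\Un\}$, and its mirror image. This is the braid relation for $\tau$, plus a multiple of $\tau_i\tau_{i+1}$ on both sides.
\end{proof}

We say that we \defn{redraw} a diagram when we use this lemma to reorder its crossings. In particular, a strand that passes a block of slots by crossings of one kind leaves the block symmetric (or null) if it was so before.

\subsection{Chains of crossings}
\begin{lem}\label{lem:chain}
Let $\{\tau,\tau'\}=\{\Ov,\Un\}$, and suppose $\tau_iF=0$ for $1\le i<m$. Then
\[
\tau_1\tau'_2\cdots\tau'_mF=\tau_1\tau_2\cdots\tau_mF,
\]
and $\tau'_1\cdots\tau'_mF$ is killed by $\tau_1,\ldots,\tau_m$. The same holds with the slots in the opposite order.
\end{lem}

\begin{proof}
Change $\tau'_2,\tau'_3,\ldots$ into $\tau_2,\tau_3,\ldots$ in turn. The error at the $i$th factor is $\pm\tau_1\cdots\tau_{i-1}\tau'_{i+1}\cdots\tau'_mF$, and this vanishes because $\tau_{i-1}$ commutes through to $F$. For the second claim use $\tau_1\tau'_1=0$ and $\tau_{i+1}\tau'_1\cdots\tau'_m=\tau'_1\cdots\tau'_m\tau_i$.
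\end{proof}

The rest of this subsection is needed only in \S\ref{sec:almost}.

\begin{lem}\label{lem:sum}
Let $V=(x_1,\ldots,x_{m+1})$, and let $S(\,\cdot\,;x)$ be symmetric in its first $m$ arguments. With sums over $x\in V$ and products over $x'\in V\setminus x$,
\begin{align}
\Un_1\cdots\Un_m\big(\delta_m\,S(x_1,\ldots,x_m;x_{m+1})\big)
&=\delta_{m+1}\sum\frac{S(V\setminus x;x)}{\prod(x-x')},\label{eq:L}\\
\Un_m\cdots\Un_1\big(\delta_m(x_2,\ldots,x_{m+1})\,S(x_2,\ldots,x_{m+1};x_1)\big)
&=\delta_{m+1}\sum\frac{S(V\setminus x;x)}{\prod(x'-x)},\label{eq:R}\\
\Ov_1\cdots\Ov_m\,S(x_1,\ldots,x_m;x_{m+1})
&=\sum\frac{S(V\setminus x;x)}{\prod(1-x'/x)}.\label{eq:S}
\end{align}
\end{lem}

\begin{proof}
Each left side is a combination of the $S(V\setminus x;x)$, with coefficients independent of $S$. By Lemma~\ref{lem:chain} it is null in the first two cases and symmetric in the third, so one coefficient determines the rest. Take $x=x_1$, $x_{m+1}$, $x_1$ respectively. This term arises only by choosing the summand $\frac{x_i}{x_i-x_{i+1}}s_i$ from every crossing, which gives the stated coefficient.
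\end{proof}

For a nonempty set $\Sigma$ of variables, with product $e(\Sigma)$, put
\[
I_\Sigma[g]:=\sum_{x\in\Sigma}\frac{g(x)}{\prod_{x'\in\Sigma\setminus x}(x-x')}.
\]
For $0\le N<\#\Sigma$, Lagrange interpolation gives the first of the following formulas. The other two follow from it at $t\to\infty$ and $t=0$.
\begin{equation}\label{eq:lag}
I_\Sigma\Big[\frac{x^N}{t-x}\Big]=\frac{t^N}{\prod_{x\in\Sigma}(t-x)},\qquad
I_\Sigma[x^N]=\begin{cases}1&N=\#\Sigma-1\\0&\text{else}\end{cases},\qquad
I_\Sigma[x^{-1}]=\frac{(-1)^{\#\Sigma-1}}{e(\Sigma)}.
\end{equation}

\subsection{Coefficients, and Grothendieck polynomials of strings}
Write $[\sigma]F$ for the coefficient of $\Gr^\sigma$ in $F$. Write $\Un_\sigma$ for the product of the $\Un_i$ along a reduced word of $\sigma$; it carries slot $i$ to slot $\sigma(i)$. Now $\Un_i\Gr^w$ is $\Gr^{ws_i}-\Gr^w$ if $w(i)>w(i+1)$, and $0$ otherwise. Hence $[\sigma]\Un_iF=[\sigma s_i]F$ whenever $\sigma(i)<\sigma(i+1)$, and (G1) gives
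\begin{equation}\label{eq:coef}
[\sigma]F=(\Un_\sigma F)|_{x=y}.
\end{equation}
So $[\sigma]F=0$ if $F$ is symmetric at a descent of $\sigma$. In both theorems, $\Gr^\pi\Gr^\rho$ is symmetric wherever the sorted bottom string has equal letters. We therefore need only treat $\sigma=f(\nu)$, with $\nu$ made of the stated letters.

\begin{lem}\label{lem:dom}
Let $\lambda$ be a string in an alphabet whose largest letter is $\blank$, with its colors in positions $t_1>\cdots>t_h$. Give slot $i$ the color $\lambda_{t_i}$. Start from $\prod_{i\le h}\prod_{j<t_i}(1-x_i/y_j)$, and sort the colors into increasing order by crossings $\Ov$, with equal colors also crossing once. The result is $\Gr^{f(\lambda)}$.
\end{lem}

\begin{proof}
By (G2) the product is $\Gr^w$ for a permutation $w$ beginning $t_1\ldots t_h$. Each crossing removes an inversion from $w$, and we end at $f(\lambda)$.
\end{proof}

\section{Separated descents}\label{sec:sep}

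\subsection{The operators}
A \defn{state} is a polynomial whose slots are labeled by some blanks followed by a weakly increasing word of colors, and which is symmetric in slots with equal labels. Strands are layered from highest to lowest in the order
\[
0,\ \ldots,\ k,\ \blank,\ k+1,\ \ldots,\ d.
\]
A newly colored strand lies under the older strands of its color. Let $E_y$ be the product of $1-x/y$ over the blank slots. We define three kinds of operators.
\begin{itemize}
\item $T_\blank(y)$ multiplies by $E_y$.
\item $T_c(y)$, for a color $c$, takes the last blank slot and gives it color $c$. If $c>k$ it multiplies by $x/y$, where $x$ is the variable in that slot. It then moves the slot to the right past all colors $\le c$, by crossings $\Ov$, and multiplies by the new $E_y$.
\item $\Psi_c(y')$, for $c$ a color or blank, moves the last slot labeled $c$ to the right end, sets its variable to $y'$, and deletes it. Its crossings are $\Un$, except that a blank passes the colors $\le k$ by crossings $\Ov$.
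\end{itemize}
An operator is $0$ if the slot it needs is absent. By Lemmas~\ref{lem:layer} and~\ref{lem:chain}, states go to states.

\subsection{The rhombus relation}
\begin{prop}\label{prop:sep}
Write $T=T(y)$, $\Psi=\Psi(y')$ and $z=y'/y$. Then
\[
\Psi_g\,T_c=\sum_{c',g'}R\;T_{c'}\,\Psi_{g'},
\]
where $R$ is the fugacity of the rhombus with $c,g,c',g'$ on its NE, SE, SW, NW sides.
\end{prop}

\begin{proof}
Listing the rhombi with given NE and SE sides, we must prove the following, where $e$ runs over colors:
\begin{align}
\Psi_gT_c&=T_c\Psi_g&&\text{colors $c<g$, or just one blank},\label{eq:r1}\\
\Psi_gT_c&=0&&\text{colors }c>g,\label{eq:r2}\\
\Psi_cT_c&=T_\blank\Psi_\blank-\textstyle\sum_{c<e\le k}T_e\Psi_e&&c\le k,\label{eq:r3}\\
\Psi_cT_c&=z\,T_\blank\Psi_\blank-z\textstyle\sum_{e\le k}T_e\Psi_e-\sum_{e>c}T_e\Psi_e&&c>k,\label{eq:r4}\\
\Psi_\blank T_\blank&=(1-z)\,T_\blank\Psi_\blank+z\textstyle\sum_{e\le k}T_e\Psi_e+\sum_{e>k}T_e\Psi_e.\label{eq:r5}
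\end{align}
Let the state have $b$ blanks.

In \eqref{eq:r2} two strands cross twice. In \eqref{eq:r1} the two operators involve disjoint slots, unless $g$ is the blank. In that case both sides vanish if $b\le1$. If $b\ge 2$, redraw the left side so that the blank strand, in slot $b-1$, begins by crossing the strand $c$, in slot $b$. The state is symmetric in these two slots, and
\[
\Ov_{b-1}\Big(1-\frac{x_{b-1}}y\Big)=1,\qquad\qquad
\Un_{b-1}\Big(\Big(1-\frac{x_{b-1}}y\Big)\frac{x_b}y\Big)=\frac{x_{b-1}}y .
\]
These are the cases $c\le k$ and $c>k$, and what remains is $T_c\Psi_\blank$.

For the last three relations we may assume $b\ge1$. For $-1\le a\le d$, let $Q_a$ move slot $b$ to the right end, by $\Ov$ past the colors $\le a$ and by $\Un$ past the others, then set its variable to $y'$ and multiply by the new $E_y$. Let $Q'_a$ be $Q_a$ preceded by multiplication by $x_b/y$. By definition,
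\[
T_\blank\Psi_\blank=Q_k,\qquad \Psi_\blank T_\blank=Q_k-Q'_k,\qquad
\Psi_cT_c=\begin{cases}Q_c&c\le k\\ Q'_c&c>k.\end{cases}
\]
The operators $Q_e$ and $Q_{e-1}$ differ only in how they pass the block of color $e$. By Lemma~\ref{lem:chain} we may suppose that they differ only at the last crossing of that block. In their difference this crossing becomes $\Ov-\Un=1$. So the moving strand stays in the block, and the last strand of the block leaves in its place. That is,
\[
T_e\Psi_e=\begin{cases}Q_e-Q_{e-1}&e\le k\\ Q'_e-Q'_{e-1}&e>k.\end{cases}
\]
Telescoping from $Q_k$ gives \eqref{eq:r3}. Next, $Q'_d=zQ_{-1}$ by \eqref{eq:OU}. So for $c\ge k$,
\[
Q'_c=z\Big(Q_k-\sum_{e\le k}T_e\Psi_e\Big)-\sum_{e>c}T_e\Psi_e .
\]
This is \eqref{eq:r4} for $c>k$, and gives \eqref{eq:r5} for $c=k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sep}}
The colors form $n$ paths running down a puzzle, and every bottom edge carries at least one. So each carries exactly one, which is the claim about $\nu$.

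Let $\lambda$ have $r$ blanks, so that $\mu$ has $r$ colors. Regard $\Gr^\pi$ as a state labeled by $\sort(\lambda)$. It is symmetric in the first $r$ slots, so Lemma~\ref{lem:dom} gives
\[
T_{\mu_n}(y_n)\cdots T_{\mu_1}(y_1)\,\Gr^\pi=\Gr^\rho\,\Gr^\pi .
\]
Suppose a string $\xi$ has no blanks, or has no colors $\le k$. Then all crossings in $\Psi_{\xi_1}(y_1)\cdots\Psi_{\xi_n}(y_n)$ are $\Un$. By \eqref{eq:coef}, this operator is $[f(\xi)]$ on states labeled by $\sort(\xi)$, and it is $0$ on other states with $n$ slots. In particular, for $\sigma=f(\nu)$,
\[
c^{\pi\rho}_\sigma=\Psi_{\nu_1}(y_1)\cdots\Psi_{\nu_n}(y_n)\;T_{\mu_n}(y_n)\cdots T_{\mu_1}(y_1)\;\Gr^\pi .
\]
Move every $T$ to the left of every $\Psi$ by Proposition~\ref{prop:sep}. The $\Psi$s now act on $\Gr^\pi$, giving $1$ if their labels spell $\lambda$ and $0$ otherwise. The $T$s act on a state with no slots, so they must all be blank. Thus $c^{\pi\rho}_\sigma$ is the total fugacity of the $n\times n$ arrays of rhombi with $\lambda,\mu,\nu$ on the NW, NE, SE sides and a blank SW side. The rhombus $(p,q)$, where $T(y_p)$ passes $\Psi(y_q)$, has $z=y_q/y_p$.

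The rhombi $(p,p)$ form the middle row of the array. There $z=1$, so none of them is equivariant, and each carries exactly one of the $n$ paths. The path through $(p,p)$ leaves the SE side in a position $\le p$. These $n$ positions are distinct, so every path runs straight SE from the middle row. Hence the lower half of the array is forced, the rhombi with $p\ge q$ have fugacity $1$, and the upper half is a puzzle with bottom $\nu$. This is the double Grothendieck rule.

To prove \eqref{eq:count}, let a puzzle have $N_K$ $K$-triangles, $N_0$ equivariant rhombi, and $N_2$ rhombi carrying two paths. Let $b$ count the inversions of $\lambda$ and of $\mu$ that involve a blank. A path starting at $\lambda_t$ meets $t-1$ rhombi, and one starting at $\mu_t$ meets $n-t$. Adding these up gives
\[
N_2-N_0=r(n-r)-b.
\]
Next read the colors along a cut that sweeps from the two upper sides down to the bottom. This word begins with $r(n-r)+\ell(\pi)+\ell(\rho)-b$ inversions and ends with $\ell(\sigma)$. It loses one at each two-path rhombus without a $K$-triangle, and is otherwise unchanged. No rhombus has two $K$-triangles, so the loss is $N_2-N_K$. Subtracting gives \eqref{eq:count}.

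Setting $y=1$ gives the single Grothendieck rule. By (G3) and \eqref{eq:coef}, the double Schubert constant is the part of degree $\ell(\pi)+\ell(\rho)-\ell(\sigma)$ after $y\mapsto1-y$. A puzzle contributes in degrees $\ge N_0$, so by \eqref{eq:count} only those with $N_K=0$ remain, and $1-z$ has lowest term $y_q-y_p$. Setting $y=0$ gives the single Schubert rule.\qed

\section{Almost-separated descents}\label{sec:almost}

In this section $y=1$. The operators will be attached to edges traversed SW, SE or E, starting from the top vertex of the puzzle. We will rewrite the route along the NW and bottom sides as a sum of routes along the NE side.

\subsection{Signed variables}\label{ssec:signed}
Each slot now holds a variable together with a sign. A function on $h$ slots is a family of rational functions, one for each of the $2^h$ sign patterns, and $s_i$ exchanges signs along with variables. Lemmas~\ref{lem:layer}--\ref{lem:sum} express identities among the $s_i$ and the $x_i$, so they remain valid.

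We also use parameters $z_1,\ldots,z_n$. The only denominators we allow are monomials, differences of two variables of opposite sign, and $x-1$ or $x-z_t$ for $x$ of sign $-$. Crossings preserve this condition. So a variable of sign $+$ may be set to $z_t$ or to $1$, and $z_t$ may be set to $1$.

For a tuple $V$ of slots, let $P$ and $M$ be its variables of sign $+$ and $-$. Put
\[
\chi:=\#P-\#M,\qquad \alpha:=\prod_{x\in P}(1-x),\qquad \beta:=\prod_{x\in M}(1-1/x),\qquad
\gamma:=\prod_{\{x,x'\}\text{ of equal sign}}\frac1{xx'}.
\]
Define an associative product, and an evaluation of the first slot, by
\[
(F*G)(V,V'):=F(V)\,G(V')\!\!\prod_{\substack{x\in V,\ x'\in V'\\ \text{of opposite sign}}}\!\!\Big(1-\frac x{x'}\Big),
\qquad
(\ev_zF)(V):=\frac{F((z,+),V)}{\prod_{x\in M}(1-z/x)}.
\]
Crossings inside $F$ or inside $G$ commute with forming $F*G$, and $\ev_z(F*G)=(\ev_zF)*G$.

\begin{lem}\label{lem:front}
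Suppose that $F$, on $h$ slots, vanishes whenever one of its slots is $(z,+)$. Then for any crossings $\tau_1,\ldots,\tau_h$,
\[
\ev_z\tau_1\cdots\tau_h(F*G)=\frac1{\prod_{x\in M}(1-z/x)}\left(\frac F{\prod_{x\in P}(1-x/z)}*G((z,+),\,\cdot\,)\right).
\]
\end{lem}

\begin{proof}
Expand the crossings. A term that omits some $s_i$ leaves $(z,+)$ in a slot of $F$, and so vanishes. The remaining term has coefficient $\prod(1-x/z)^{-1}$ over the slots of $F$. The factors with $x$ of sign $-$ cancel against those in $F*G$.
\end{proof}

We need four kinds of functions, each equal to $0$ on the sign patterns not listed:
\begin{align*}
\kappa_m&:=\delta_m\gamma&&\text{on $m$ slots with }\chi\in\{0,1\},\\
\kappa'_m&:=\kappa_{m+1}((1,+),\,\cdot\,)=\delta_m\gamma/e(P)&&\text{on $m$ slots with }\chi\in\{-1,0\},\\
\phi&:=x_1&&\text{on the pattern }(-),\\
\psi&:=x_1\ \text{ on }(+,-),&&\psi:=x_1^2/x_2\ \text{ on }(-,+).
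\end{align*}
Both $\kappa_m$ and $\kappa'_m$ are null.

\subsection{The operators}
A \defn{state} is now a function whose slots carry a weakly increasing word of colors. Strands are layered from highest to lowest in the order
\[
0,\ 1,\ \ldots,\ k-1,\ \ d,\ d-1,\ \ldots,\ k,\ \ \text{colorless}.
\]
Among strands of one color the newer is higher; among colorless strands the newer is lower.

After appending colored slots to a state we restore the order by an operator $\So$. It moves each new strand, in turn, to the left past all colors greater than or equal to its own. Such a crossing is $\Ov$ if the moving color is small or the two colors are equal, and $\Un$ otherwise. When all slots are new and carry the word $c$, we write $\So_c$.

For a set $X$ of $m$ colors, assigned to $m$ new slots in increasing order, put
\[
A_XF:=\So(\alpha F*\kappa_m),\qquad\qquad B_XF:=\beta^{-1}\,\So(F*\kappa'_m).
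\]
Here $\alpha F*\kappa_m$ means $(\alpha F)*\kappa_m$. For the letters \eqref{eq:bottom} and a state $F$ on $h$ slots, put
\begin{align*}
C_{\da i}(z)F&:=\ev_z\Un_1\cdots\Un_{p-1}F,\\
C_{\odd}(z)F&:=\ev_z\Un_1\cdots\Un_h(F*\phi),\\
C_{\ua j}(z)F&:=\So\,\ev_z\Un_1\cdots\Un_h(F*\psi).
\end{align*}
In the first line $p$ is the first slot of color $i$, and the result is $0$ if there is none. The slot of $\phi$ and the first slot of $\psi$ are colorless, and the second slot of $\psi$ has color $j$. All these diagrams are layered.

\subsection{The bottom triangles}
\begin{lem}\label{lem:kernels}
On sign patterns beginning with $+$,
\[
\Un_1\cdots\Un_m(\kappa_m*\phi)=\begin{cases}(-1)^{\lfloor m/2\rfloor}\kappa_{m+1}&m\text{ odd}\\0&m\text{ even}\end{cases},
\qquad
\Un_1\cdots\Un_m(\kappa_m*\psi)=\kappa_{m+2}.
\]
\end{lem}

\begin{proof}
The first left side is supported on $\chi\in\{0,-1\}$. By \eqref{eq:L} it equals $\delta_{m+1}\gamma\,e(M)\,I_M[x^{-1-\chi}]$ there. If $m$ is odd then $\chi=0$ and $\#M=\lfloor m/2\rfloor+1$. If $m$ is even then $\chi=-1$, and $\#M\ge2$ because there is a $+$. Now use \eqref{eq:lag}.

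The second left side is supported on $\chi\in\{0,1\}$. Let $t$ be its last variable. Split the other slots as $V=\Gamma\sqcup\Sigma$, where $\Gamma$ has the sign of $t$ and $\Sigma$ the opposite sign. By \eqref{eq:L} we get
\[
\delta_{m+1}\,\gamma(V)\,e(\Sigma)\,t^{1-\#\Sigma}\prod_{x\in\Sigma}(t-x)\cdot I_\Sigma\Big[\frac{g(x)}{t-x}\Big],
\qquad g(x)=x^{\#\Sigma-\#\Gamma-2}\,\psi(x,t).
\]
Here $g=x^\chi$ if $t$ has sign $-$. If $t$ has sign $+$, then $g=x^{1-\chi}/t$ and $\Gamma\ne\varnothing$. In both cases $g$ is a polynomial of degree less than $\#\Sigma$. So \eqref{eq:lag} gives $\delta_{m+1}\gamma(V)e(\Sigma)t^{-\#\Gamma}$, which is $\kappa_{m+2}$.
\end{proof}

\begin{prop}\label{prop:tri}
For each letter $a$ in \eqref{eq:bottom}, we have $C_a(1)\,A_X=\sum_Y\triangle(X,a,Y)\,B_Y$.
\end{prop}

\begin{proof}
Let $a=\odd$ or $\ua j$. Redraw so that the colorless strand crosses the strands of $X$ first and the older strands next. Apply Lemma~\ref{lem:kernels} and then Lemma~\ref{lem:front}. For $\odd$ this is the claim. For $\ua j$ we reach $\beta^{-1}(F*\kappa'_{m+1})$, and the large color $j$ has still to cross the elements $x\ge j$ of $X$. As $\kappa'_{m+1}$ is null, each $x>j$ gives $-1$, and $x=j$ gives $0$.

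Let $a=\da i$ with $i\in X$. The strand going to the front is the new one. Redraw so that it crosses the smaller elements of $X$ first, each giving $-1$, and apply Lemma~\ref{lem:front}.

Let $a=\da i$ with $i\notin X$. If $X$ has an element less than $i$, its strand crosses the strand going to the front twice. If not, the first slot is reached from an old one, and $\alpha$ vanishes at $(1,+)$. Either way we get $0$.
\end{proof}

\subsection{The rhombus relation}
Put $K_{p,q}:=(\alpha\kappa'_p)*(\beta\kappa_q)$, with $K_{p,q}=0$ if an index is negative. The next identity involves no colors.

\begin{lem}\label{lem:key}
Let $\eta=(-1)^{\lfloor m/2\rfloor}$ if $l\le1$ and $l\equiv m\pmod2$, and $\eta=0$ otherwise. Then
\[
\kappa_m*\kappa'_l=\Un_1\cdots\Un_{m-1}K_{m-1,l+1}\;+\;\Un_{m+l-1}\cdots\Un_{m+1}K_{m+1,l-1}\;+\;\eta\,K_{m,l}.
\]
\end{lem}

\begin{ex}
Take $m=l=1$, and call the variables of sign $+$ and $-$ respectively $a$ and $b$. On the two mixed patterns the lemma reads
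\[
1-\tfrac ab=a\big(1-\tfrac1b\big)+(1-a)+0,\qquad\qquad 0=(b-1)+\tfrac ba(1-a)+\big(1-\tfrac ba\big).
\]
\end{ex}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The case $m=l=0$ is trivial, so we exclude it. Fix a sign pattern. Let $V_1$ be the first $m$ slots and $V_2$ the last $l$, with $P_i,M_i,\chi_i$ accordingly. Put
\[
\Lambda:=\prod_{x\in P_1}\Big(\frac1x-1\Big)\prod_{x\in M_2}\Big(1-\frac1x\Big),\qquad\qquad
W:=\Lambda\cdot(\delta_m\gamma*\delta_l\gamma).
\]
Then $K_{m,l}=W$ if $(\chi_1,\chi_2)\in\{-1,0\}\times\{0,1\}$. Likewise $\kappa_m*\kappa'_l=W/(\Lambda\,e(P_2))$ if $(\chi_1,\chi_2)\in\{0,1\}\times\{-1,0\}$. Elsewhere they vanish.

By \eqref{eq:L} and \eqref{eq:R}, the first two terms on the right form a sum over the ways to transfer one slot from either group to the other. There is at most one sign $\epsilon$ with
\[
(\chi_1-\epsilon,\ \chi_2+\epsilon)\in\{-1,0\}\times\{0,1\},
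\]
and if there is none then every term of the lemma vanishes. The slots that can be transferred form $\Sigma=\Sigma_1\sqcup\Sigma_2$, where $\Sigma_1\subseteq V_1$ has sign $\epsilon$ and $\Sigma_2\subseteq V_2$ has sign $-\epsilon$. Let $\Gamma_i=V_i\setminus\Sigma_i$. Let $\theta(x)$ be $(1/x-1)^{-1}$ if $\epsilon=+$, and $1-1/x$ if $\epsilon=-$. With products over $x'$, the term of $x$ is $W$ times
\begin{align*}
&\frac{\prod_{\Sigma_1\setminus x}xx'}{\prod_{\Gamma_2}xx'}\cdot
\frac{\prod_{\Gamma_1}(1-x'/x)}{\prod_{\Sigma_2}(1-x/x')}\cdot
\frac{x^l}{\prod_{V_1\setminus x}(x-x')}\cdot\theta(x)&&\text{if }x\in\Sigma_1,\\
&\frac{\prod_{\Sigma_2\setminus x}xx'}{\prod_{\Gamma_1}xx'}\cdot
\frac{\prod_{\Gamma_2}(1-x/x')}{\prod_{\Sigma_1}(1-x'/x)}\cdot
\frac{e(V_1)}{\prod_{V_2\setminus x}(x'-x)}\cdot(-\theta(x))&&\text{if }x\in\Sigma_2.
\end{align*}
The four factors come from $\gamma$, from $*$, from $\delta$ and the chain of crossings, and from $\Lambda$. The two lines simplify to the same expression, and the sum is
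\begin{equation}\label{eq:sum}
W\cdot(-1)^{\#\Sigma_2}\,\frac{e(\Sigma)}{e(\Gamma_2)}\;I_\Sigma\big[x^{N-1}\theta(x)\big],\qquad N:=\#\Sigma-\#\Gamma_1-1<\#\Sigma.
\end{equation}
We evaluate it by \eqref{eq:lag}.

Let $\epsilon=+$. Then $\Sigma=P_1\sqcup M_2$, $\Gamma_2=P_2$, and $x^{N-1}\theta=x^N/(1-x)$ with $N=\chi_1+\#M_2-1$. If $N\ge0$, then \eqref{eq:sum} is $W/(\Lambda\,e(P_2))=\kappa_m*\kappa'_l$, and $\eta K_{m,l}=0$. Otherwise $N=-1$, $\chi_1=0$ and $l=0$. Writing $\frac1{x(1-x)}=\frac1{1-x}+\frac1x$ then gives the same term plus $(-1)^{m/2-1}W$, which cancels $\eta K_{m,l}$.

Let $\epsilon=-$, so that $\kappa_m*\kappa'_l=0$. Then $x^{N-1}\theta=x^{N-1}-x^{N-2}$ with $N=\#P_2-\chi_1-1\ge1$. If $N\ge2$, both \eqref{eq:sum} and $\eta K_{m,l}$ vanish. If $N=1$, then $\chi_1=-1$, $l=1$ and $\#\Sigma=(m+3)/2$. So \eqref{eq:sum} is $(-1)^{(m+1)/2}W$, which again cancels $\eta K_{m,l}$.
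\end{proof}

\begin{prop}\label{prop:rh}
$\displaystyle B_Y A_X=\sum_{a,X',Y'}\triangle(X,a,Y')\,\nabla(X',a,Y)\;A_{X'}B_{Y'}$.
\end{prop}

\begin{proof}
Let $X=\{i_1<\cdots<i_m\}$ and $Y=\{j_1<\cdots<j_l\}$. We have
\[
B_YA_XF=\beta^{-1}\So(\alpha F*\kappa_m*\kappa'_l),\qquad
A_{X'}B_{Y'}F=\beta^{-1}\So(\alpha F*K_{\#Y',\#X'}).
\]
Redraw so that the new strands are sorted among themselves first. Writing a comma for the concatenation of words, it suffices to show that
\[
\So_{X,Y}(\kappa_m*\kappa'_l)=\sum\triangle(X,a,Y')\,\nabla(X',a,Y)\;\So_{Y',X'}K_{\#Y',\#X'}.
\]
Apply $\So_{X,Y}$ to Lemma~\ref{lem:key}. Its third term gives the summand in which $a$ is a parity. We claim that the first two terms give the summands with $a=\da i$ and with $a=\ua j$.

Let $K=K_{m-1,l+1}$, which is null in its first $m-1$ slots and in its last $l+1$. For $p<m$, Lemma~\ref{lem:chain} gives
\[
\Un_p\cdots\Un_{m-1}K=\Ov_p\cdots\Ov_{m-1}K-\Un_{p+1}\cdots\Un_{m-1}K.
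\]
Use this for $p=1,2,\ldots$ as long as $i_p$ is small. The result is
\[
\Un_1\cdots\Un_{m-1}K=\sum_p\triangle(X,\da i_p,X\setminus i_p)\;\tau_p\cdots\tau_{m-1}K,
\]
where in the $p$th term $\tau$ is $\Ov$ if $i_p$ is small and $\Un$ if it is large. Put $i=i_p$. Then $\So_{X,Y}\,\tau_p\cdots\tau_{m-1}=\So_{X\setminus i,\,i,\,Y}$. Redraw so that the elements $j\le i$ of $Y$ cross $i$ first. Each acts on $K$ by $0$ if $j$ is small or $j=i$, and by $-1$ otherwise. We are left with $\nabla(iY,\da i,Y)\,\So_{X\setminus i,\,iY}K$, as required.

Let $K=K_{m+1,l-1}$, and number its last $l$ slots $1,\ldots,l$. In $\Un_{l-1}\cdots\Un_1K$, replace $\Un_q$ by $\Ov_q-1$ for each small $j_q$ with $q<l$, in increasing order. In a term with $-1$, the factors $\Un_{q+1},\ldots,\Un_{l-1}$ commute through to $K$ and act by $-1$. Hence
\[
\Un_{l-1}\cdots\Un_1K=\sum_q\nabla(Y\setminus j_q,\ua j_q,Y)\;\tau_{q-1}\cdots\tau_1K,
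\]
where now $\tau_p$ is $\Ov_p$ if $j_p$ is small and $\Un_p$ if it is large. Put $j=j_q$. Then $\So_{X,Y}\,\tau_{q-1}\cdots\tau_1=\So_{X,\,j,\,Y\setminus j}$. Redraw so that $j$ crosses the elements $i\ge j$ of $X$ first. Each acts on $K$ by $0$ if $j$ is small or $i=j$, and by $-1$ otherwise. We are left with $\triangle(X,\ua j,Xj)\,\So_{Xj,\,Y\setminus j}K$.
\end{proof}

\subsection{The three sides}
Take $\lambda,\mu,\nu$ with the letters specified in Theorem~\ref{thm:almost}. Let $\lambda$ have $r$ small colors and $s$ colors in all. Then $\mu$ has $r$ blanks, and $k$ has multiplicity $s-r$. Write
\[
A_\lambda:=A_{\lambda_1}\cdots A_{\lambda_n},\qquad
B_\mu:=B_{\mu_n}\cdots B_{\mu_1},\qquad
C_\nu:=C_{\nu_n}(z_n)\cdots C_{\nu_1}(z_1).
\]
The state $A_\lambda1$ lives on the pattern $(+,\ldots,+)$. All its crossings are $\Ov$, so it equals $\Gr^\rho$ by Lemma~\ref{lem:dom}. The states $B_\mu1$ and $C_\nu A_\lambda1$ live on the pattern $(-,\ldots,-)$; we name their variables $x_{r+1},\ldots,x_n$.

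We describe them using a Cauchy kernel. With $\omega=\sort(\mu)$, put
\[
\K_0:=\prod_{i>r}\Big(z_i\prod_{j<i}(1-z_j/x_i)\Big),\qquad\qquad
\K:=\prod_{i>r}\Big(z_i\prod_{j:\ \omega_j<\omega_i}(1-z_j/x_i)\Big).
\]
Below, $\Un^z$ acts on the $z$ variables, and $[\sigma]$ is taken in the basis $\Gr^\sigma(z)$. So $[\sigma]$ is $\Un^z_\sigma$ followed by $z=1$.

\begin{lem}\label{lem:cauchy}
Let $c$ be a rearrangement of the colors of $\mu$, and let $u=f(c)$, shifted so as to permute $r+1,\ldots,n$. Then $\So_c\,\K_0=\Un^z_u\,\K$.
\end{lem}

\begin{proof}
Redraw $\So_c$ as $\Ov_J\Un_{u^{-1}}$, where $\Ov_J$ reverses each block of equal colors. For $i>r$, the kernel $\K_0$ is $1-z_i/x_{i+1}$ times a function symmetric in $x_i,x_{i+1}$ and in $z_i,z_{i+1}$. Both $\Un_i$ and $\Un^z_i$ send this factor to $z_i/x_{i+1}$. Hence $\Un_{u^{-1}}\K_0=\Un^z_u\K_0$.

It remains to see that $\Ov_J$ removes the factors $1-z_j/x_i$ with $j,i$ in the same block $[a,b]$. By induction, reversing $[a+1,b]$ removes those with $j>a$. Then $\Ov_a,\ldots,\Ov_{b-1}$ remove the rest in turn, because $\Ov_i(1-z_a/x_{i+1})=1$.
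\end{proof}

\begin{prop}\label{prop:sides}
With $\pi=f(\mu)$ and $\sigma=f(\nu)$,
\[
B_\mu1=\beta^{-n}\,[\pi]\K,\qquad\qquad
C_\nu A_\lambda1\big|_{z=1}=\beta^{-n}\,[\sigma]\big(\Gr^\rho(z)\,\K\big).
\]
The functions $B_\mu1$, for the various rearrangements $\mu$ of $\omega$, are linearly independent.
\end{prop}

\begin{proof}
\emph{The NE side.} Let the colors of $\mu$ form the word $c$, in positions $t_{r+1}<\cdots<t_n$. By definition,
\[
\beta^nB_\mu1=\So_c\prod_{i>r}(1-1/x_i)^{t_i-1}.
\]
Write $\pi=\pi'u$, with $u$ as in Lemma~\ref{lem:cauchy} and $\pi'(i)=t_i$ for $i>r$; the lengths add. Lower the positions from $i$ to $t_i$ one step at a time, using $\Un^z_{t-1}\big(z_t(1-z_{t-1}/x)\big)=z_{t-1}$. This gives
\[
\Un^z_{\pi'}\K_0=\prod_{i>r}\Big(z_{t_i}\prod_{j<t_i}(1-z_j/x_i)\Big).
\]
Apply $\So_c$, use Lemma~\ref{lem:cauchy}, and set $z=1$ to get the first formula.

In the variables $\xi_i=1-1/x_i$, both crossings have lowest term $(1-s_i)/(\xi_{i+1}-\xi_i)$. So, as in Lemma~\ref{lem:dom}, the lowest term of $\beta^nB_\mu1$ is a Schubert polynomial in $\xi_n,\ldots,\xi_{r+1}$. Its permutation begins by listing the $t_i$ in decreasing order of color, so it determines $\mu$. This proves independence.

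\emph{The bottom side.} Let $F=\Gr^\rho$ and $Z=\prod_{i>r}\prod_{j\le n}(1-z_j/x_i)$, so that $Z|_{z=1}=\beta^n$. We prove that
\begin{equation}\label{eq:side}
C_\nu F=Z^{-1}\,\Un^z_\sigma\big(F(z)\,\K\big).
\end{equation}
Let $\nu^\circ$ be $\nu$ with its $\ua$ letters renamed, from left to right, by distinct increasing colors $>k$ (enlarge $d$ if necessary).

\emph{Step 1: the string $\sort(\nu^\circ)$.} The $\da$ letters just substitute $z_1,\ldots,z_r$. We claim that after $t$ letters, $r\le t\le s$, the state is
\[
F(z_1,\ldots,z_t,P)\prod_{r<j\le t}z_j\prod_{x\in M}g_t(x)^{-1},\qquad g_t(x):=\prod_{r<j\le t}(1-z_j/x),
\]
on every pattern with $\#M=t-r$. This makes sense because $F$ is symmetric in its last $s-r$ variables. Apply $C_\odd(z_{t+1})$ and pull out the displayed expression, which is symmetric. We are left with $\Un_1\cdots\Un_h$ applied to $1*g_t\phi$, where $h=s-r$. By Lemma~\ref{lem:chain} we may replace this chain by $\Ov_1\cdots\Ov_h-\Ov_2\cdots\Ov_h$. With $(z_{t+1},+)$ in the first slot, \eqref{eq:S} gives
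\[
\sum_{x\in M}\frac{x\,g_t(x)\big(1-(1-z_{t+1}/x)\big)}{\prod_{x'\in M\setminus x}(1-x'/x)}
=z_{t+1}\,I_M\Big[\prod_{r<j\le t}(x-z_j)\Big]=z_{t+1},
\]
since now $\#M=t-r+1$. This proves the claim.

From $t=s$ on, all signs are $-$. By Lemma~\ref{lem:front}, each $\ua$ letter in position $t$ appends $x_t$ and multiplies by $z_t/\prod_{r<i\le t}(1-z_t/x_i)$. The outcome is $Z^{-1}F(z)\K_1$, where $\K_1$ is $\K_0$ without its factors $1-z_j/x_i$ for $r<j<i\le s$. As in Lemma~\ref{lem:cauchy}, $\K_1$ is the result of reversing the block of color $k$ in $\K_0$.

\emph{Step 2: the string $\nu^\circ$.} Suppose that adjacent letters $a<b$, in positions $t$ and $t+1$, are not both $\ua$ letters. We claim that exchanging them amounts to applying $\Un^z_t$. This operator is a crossing of the two slots about to be evaluated. If $a=\da i$, the two diagrams agree by Lemma~\ref{lem:layer}. If $a=\odd$ and $b=\ua j$, redrawing reduces the claim to
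\[
\Un_1(\phi*\psi)=\Un_2(\psi*\phi).
\]
The nonzero values of the two products are
\begin{align*}
\phi*\psi&=x_1(x_2-x_1)\ \text{ on }(-,+,-),&\phi*\psi&=x_1x_2^2(x_3-x_1)/x_3^2\ \text{ on }(-,-,+),\\
\psi*\phi&=x_1(x_3-x_1)\ \text{ on }(+,-,-),&\psi*\phi&=x_1^2(x_3-x_2)/x_2\ \text{ on }(-,+,-).
\end{align*}
So on each of the three patterns with a single $+$, both sides equal $x_1^2x_2$ divided by the variable of sign $+$. Such exchanges lead from $\sort(\nu^\circ)$ to $\nu^\circ$. Hence $C_{\nu^\circ}F=Z^{-1}\Un^z_{f(\nu^\circ)}(F(z)\K_1)$.

\emph{Step 3: the string $\nu$.} Redraw $C_\nu$ as $C_{\nu^\circ}$ followed by the sorting of the colors $>k$. Let $c$ consist of $s-r$ letters $k$ followed by the colors of the $\ua$ letters of $\nu$. That sorting takes $\K_1$ to $\So_c\K_0=\Un^z_u\K$. Here $u$ fixes $1,\ldots,s$, so $\Un^z_u$ commutes with $F(z)$. Finally $\sigma=f(\nu^\circ)u$ with lengths adding, and \eqref{eq:side} follows.
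\end{proof}

\subsection{Conservation laws}
\begin{lem}\label{lem:content}
Consider a puzzle with NW side $\lambda$ as above. Then $\mu$ has the letters specified in Theorem~\ref{thm:almost} if and only if $\nu$ has.
\end{lem}

\begin{proof}
Each color is conserved. So its multiplicity in $\lambda$ minus its multiplicity in $\mu$ is the number of its $\da$ letters in $\nu$ minus the number of its $\ua$ letters. In a piece, the number of diagonal labels of odd size is $2$ if the horizontal label is $\odd$, $0$ if it is $\even$, and $1$ otherwise. Adding over up-pointing pieces and subtracting over down-pointing ones,
\[
\#\{\text{labels of odd size in $\lambda$ and $\mu$}\}-n=\#\{\odd\text{ in }\nu\}-\#\{\even\text{ in }\nu\}.
\]
If $\mu$ is as specified, these equations force $r+(n-s)+(s-r)=n$ letters into $\nu$, leaving room for no others. If $\nu$ is as specified, then $\mu$ contains the right $n-r$ colors and has $n-r$ labels of odd size. So its nonblank labels are singletons.
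\end{proof}

\begin{lem}\label{lem:charge}
In such a puzzle, the inversion charges add up to $\ell(\sigma)-\ell(\pi)-\ell(\rho)$.
\end{lem}

\begin{proof}
Put $Q(m)=\lfloor m^2/4\rfloor$, so that $Q(m+1)-Q(m)=\lceil m/2\rceil$. Let $\langle H,X\rangle$ be the bilinear extension of $\#\{(c,x)\in H\times X:c\ge x\}$. Attach to each vertex a formal sum $H$ of colors, of total multiplicity $h$, and an integer $p$, starting from zero at the top. The table gives their changes along an edge, which are consistent around every piece. It also assigns a degree to the edge, in terms of the data at its start.
\begin{center}
\begin{tabular}{l|c|c|l}
edge & change in $H$ & change in $p$ & degree\\ \hline
going SW, $X$ of size $m$ & $+X$ & $\lceil m/2\rceil$ & $p-Q(m)-\langle H,X\rangle$\\
going SE, $Y$ of size $m$ & $+Y$ & $\lfloor m/2\rfloor$ & $p-h-Q(m+1)-\langle H,Y\rangle$\\
going E, $\da i$ & $-i$ & $-1$ & $\langle H,i\rangle-h$\\
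going E, $\odd$ or $\even$ & $0$ & $-1$ or $0$ & $-h$\\
going E, $\ua j$ & $+j$ & $0$ & $-h-1-\langle H,j\rangle$
\end{tabular}
\end{center}
For a piece $(X,a,Y)$ consider $\deg Y-\deg X-\deg a$. If the piece points up, this is
\[
\#X-\langle X,i\rangle,\qquad \lfloor\#X/2\rfloor,\qquad\langle X,j\rangle
\]
for $a=\da i$, a parity, and $\ua j$ respectively. If it points down, the negative of this quantity is
\[
\langle i,Y\rangle,\qquad\lfloor\#Y/2\rfloor,\qquad\#Y-\langle j,Y\rangle.
\]
In all six cases we get the inversion charge. Interior edges cancel, so the total charge is $\deg\mu-\deg\lambda-\deg\nu$.

On the NW side $p=h$, which gives $\deg\lambda=\ell(\rho)$. Let $E$ count the pairs of equal colors in $\mu$. On the NE side $p=0$, which gives $-\deg\mu=\ell(\pi)+\binom{n-r+1}2+E$. At a bottom vertex, $H$ consists of the colors of the later $\da$ letters, $s-r$ copies of $k$, and the colors of the earlier $\ua$ letters. So
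\[
-\deg\nu=\ell(\sigma)+(s-r)(n-r)+\tbinom{n-s+1}2+E-\tbinom{s-r}2=\ell(\sigma)+\tbinom{n-r+1}2+E.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:almost}}
Fix $\lambda$ and $\nu$, and set $z=1$ in $C_\nu A_\lambda1$. Proposition~\ref{prop:tri} turns $C_{\nu_1}A_{\lambda_1}$ into a $B$, and Proposition~\ref{prop:rh} moves it to the right past the other $A$s. This fills in the strip of pieces along the NW side. Repeating with $\nu_2,\ldots,\nu_n$ fills in the puzzle, so
\[
C_\nu A_\lambda1\big|_{z=1}=\sum_\mu\Big(\sum_{\text{puzzles with sides }\lambda,\mu,\nu}(-1)^{\sum\inv}\Big)B_\mu1.
\]
By Lemma~\ref{lem:content}, only rearrangements $\mu$ of $\omega$ occur.

We expand the same state a second way. By \eqref{eq:coef} and the Leibniz rule $\Un_i(FG)=(\Un_iF)G+(s_iF)\Un_iG$, the functional $G\mapsto[\sigma](\Gr^\rho G)$ is a combination of the functionals $[\pi]$ with $\pi\in\mathcal S_n$. Testing on $G=\Gr^\pi$ shows that the coefficients are the $c^{\pi\rho}_\sigma$. The kernel $\K$ is symmetric in $z_i,z_{i+1}$ whenever $\omega_i=\omega_{i+1}$, so $[\pi]\K=0$ unless $\pi=f(\mu)$ for a rearrangement $\mu$ of $\omega$. Proposition~\ref{prop:sides} now gives
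\[
C_\nu A_\lambda1\big|_{z=1}=\sum_\mu c^{f(\mu),\,\rho}_\sigma\;B_\mu1.
\]
The $B_\mu1$ are linearly independent, so the two sets of coefficients agree. With Lemmas~\ref{lem:content} and~\ref{lem:charge}, this is the Grothendieck rule.

By (G3), the Schubert constant equals the Grothendieck one when $\ell(\sigma)=\ell(\pi)+\ell(\rho)$, and is $0$ otherwise. Charges are nonnegative, so by Lemma~\ref{lem:charge} it counts the puzzles whose pieces all have charge $0$.\qed

\section{Comparison of proofs}\label{sec:compare}

\subsection{Separated descents}
The proofs in \cite{KZ3} and \cite{FGX} both rest on Yang--Baxter equations for the rhombi, which compare sums over three rhombi at a time. Proposition~\ref{prop:sep} involves one rhombus at a time, and its fugacities are read off from the Demazure operators. No recurrence for the structure constants is needed. If the operators $T$ in \S\ref{sec:sep} are given parameters independent of those of the $\Psi$s, the $n\times n$ array expands a product of Grothendieck polynomials in two different sets of $y$-variables, which is the setting of \cite{FGX}.

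\subsection{Almost-separated descents}
The proof in \cite{KZ3} uses the $R$-matrix of two spin representations, results on Nakajima quiver varieties, the general puzzle identity of \cite{KZ1}, motivic Segre classes \cite{KZ2}, and a twist and change of basis that make the limit $q\to0$ finite. The argument of \S\ref{sec:almost} uses none of these. Its one substantial computation is Lemma~\ref{lem:key}, and the conditions on the $K$-theoretic pieces come from the heights of the strands.

The integrable approach also yields a deformation of both rules to motivic Segre classes at generic $q$. We have not reproved that deformation here.

\end{document}
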